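\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\hw{{\widehat w}}
\def\cH{{\mathcal H}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Uniform exponents of approximation in fields of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two problems of Bell and Bugeaud on uniform exponents in $\F_q((T^{-1}))$. Unlike algebraic numbers, algebraic power series can beat Dirichlet's theorem by a power at every large height. In characteristic $p\ge 7$, each rational number in $(2,2+1/p]$ is the common value of $\hw_2$ and $\hw_2^*$ at an algebraic series of degree at most $p^2+1$, and for each $n\ge2$ some algebraic series has $\hw_n>n$. We also obtain a substitute for Rolle's lemma. It shows that $\hw_n^*$ does not depend on the field in which the approximants are taken, and that it is invariant under $\xi\mapsto\xi^p$.
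\end{abstract}

\maketitle

\section{Introduction}

The exponents $w_n$ of Mahler and $w_n^*$ of Koksma record how well a real number $\xi$ can be approximated in degree at most $n$, infinitely often. Their uniform versions $\hw_n$ and $\hw_n^*$, in the notation of Bugeaud and Laurent \cite{BL05}, record what can be achieved below every large bound on the height. If $\xi$ is not algebraic of degree at most $n$, the box principle gives $\hw_n(\xi)\ge n$. Davenport and Schmidt \cite{DS69} showed in 1969 that $\hw_n(\xi)\le 2n-1$. The first numbers with $\hw_2(\xi)>2$ were found more than thirty years later by Roy \cite{Roy04}, and further ones appear in \cite{BL05,Roy07}. All of them are transcendental. They have to be, since the Subspace Theorem gives $\hw_n(\xi)=\hw_n^*(\xi)=n$ for each real algebraic $\xi$ of degree greater than $n$; see \cite{BL05}.

We are concerned with the same exponents for power series. Fix a power $q$ of a prime $p$ and put
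$$
A=\F_q[T],\qquad K=\F_q(T),\qquad K_\infty=\F_q((T^{-1})),
$$
with the absolute value normalized by $|T|=q$. Let $C_\infty$ be the completion of an algebraic closure of $K_\infty$. For $P$ in $C_\infty[X]$, the height $H(P)$ is the largest absolute value of a coefficient of $P$; it is multiplicative. The height $H(\alpha)$ of an element algebraic over $K$ is that of its primitive minimal polynomial in $A[X]$. The exponent $w_n(\xi)$ is the supremum of the $w$ such that $0<|P(\xi)|<H(P)^{-w}$ for infinitely many $P$ in $A[X]$ of degree at most $n$.

\begin{definition}
Let $\xi\in K_\infty$ and $n\ge1$. Then $\hw_n(\xi)$ is the supremum of the real numbers $w$ such that, for all large $H$, the system
$$
H(P)\le H,\qquad 0<|P(\xi)|<H^{-w}
$$
has a solution $P$ in $A[X]$ of degree at most $n$. Replacing this system by
$$
H(\alpha)\le H,\qquad 0<|\xi-\alpha|<H(\alpha)^{-1}H^{-w},
$$
with $\alpha$ algebraic of degree at most $n$, we obtain $\hw_n^*(\xi)$ if $\alpha$ ranges over $K_\infty$, and $\hw_n^@(\xi)$ if $\alpha$ ranges over $C_\infty$.
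\end{definition}

Since Mahler \cite{Mah49}, it has been known that an algebraic power series can have exceptionally good approximations. Schmidt \cite{Sch00} and Thakur \cite{Tha99} proved that $w_1$ takes every rational value greater than $1$ at algebraic series, and Ooto \cite{Oo18} proved that $w_n$ takes every rational value greater than $2n-1$. Such results concern a sparse sequence of heights. To exceed Dirichlet's bound uniformly, each exceptional approximation must remain exceptional until the next one becomes available, and this is impossible for $n=1$. Bell and Bugeaud \cite[Problem 6.4]{BB} observed that nothing was known about the uniform exponents of algebraic series. They asked whether $\hw_n(\xi)=\hw_n^*(\xi)=n$, as for real numbers.

Our main result shows that both exponents can be larger than $n$, already for $n=2$. It is a uniform counterpart of the theorem of Schmidt and Thakur.

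\begin{theorem}\label{Th:quad}
Assume that $p$ is odd. Put $r=p$ if $p\ge7$, and $r=p^2$ if $p=3$ or $5$. For every rational number $w$ with $2<w\le 2+1/r$, there is an algebraic power series $\xi$ in $K_\infty$, of degree at most $r^2+1$, such that
$$
\hw_2(\xi)=\hw_2^*(\xi)=w .
$$
\end{theorem}

As in \cite{Roy04,BL05}, the series is the limit of a sequence of quadratic elements, given by a recurrence on $2\times2$ matrices, in which consecutive terms are as close as their resultant permits. The new point is to find a recurrence of this kind that is compatible with the Frobenius map. Two steps of ours amount to raising the entries to the power $r^2$ and conjugating, and this forces the limit to be algebraic.

Our second topic is the field in which the approximants are taken. For real numbers, a non-real approximant can be traded for a real one by differentiating its minimal polynomial \cite{Bu03}. This use of Rolle's lemma breaks down in characteristic $p$. Bell and Bugeaud \cite{BB} got round the difficulty for the ordinary exponent $w_n^*$ by means of Wirsing's inequality. That argument controls only infinitely many heights, and the uniform case was left open as \cite[Problem 6.1]{BB}. We show that the trade can always be made, with no loss at all.

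\begin{theorem}\label{Th:Rolle}
Let $\xi\in K_\infty$ with $|\xi|\le1$. Let $\alpha\in C_\infty\setminus K_\infty$ be algebraic of degree $d$, with $|\xi-\alpha|<1$. Then $K_\infty$ contains an algebraic element $\beta$ of degree at most $d-1$ such that
$$
H(\beta)\le H(\alpha)\quad\hbox{and}\quad 0<|\xi-\beta|\le|\xi-\alpha| .
$$
\end{theorem}

The proof replaces differentiation by a duality argument of the kind introduced in \cite{DS69}. Together with the Cartier operators, used as in \cite{BB}, it solves that problem.

\begin{theorem}\label{Th:star}
For every $\xi$ in $K_\infty$ and every $n\ge1$, we have
$$
\hw_n^*(\xi)=\hw_n^@(\xi)=\hw_n^*(\xi^p).
$$
\end{theorem}

Section 2 contains two more statements on algebraic series, for general $n$. After the lemmas of Section 3, we prove Theorem \ref{Th:quad} in Section 4 and the other theorems in Section 5. Section 6 lists what we could not decide. All logarithms are in base $q$.

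\section{Higher degrees and a dichotomy}

The failure of the equality $\hw_n(\xi)=n$ is not special to $n=2$.

\begin{theorem}\label{Th:alln}
Let $n\ge2$, and assume that $(p,n)$ is none of $(2,2)$, $(2,3)$, $(2,4)$, $(3,3)$. Then some algebraic power series $\xi$ in $K_\infty$ satisfies $\hw_n(\xi)>n$.
\end{theorem}

When $p$ is odd and $n$ is even, we use the series of Theorem \ref{Th:quad}. In the other cases $\xi$ is a rational power of $1+T^{-1}$; the rational approximations to such series go back to Osgood \cite{Os75}.

By Liouville's inequality, a series with $w_n(\xi)>n$ has degree at least $n+2$. In degree exactly $n+2$, the Frobenius map governs the approximations of \emph{every} algebraic series, whatever the shape of its equation. Dirichlet's theorem can then be improved either by a power or by no more than a constant factor.

\begin{theorem}\label{Th:dich}
Let $n\ge1$ and let $\xi\in K_\infty$ be algebraic of degree $n+2$. Below, $P$ runs through the nonzero polynomials in $A[X]$ of degree at most $n$.
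\begin{enumerate}
\item[(i)] The exponents $w_n(\xi)$ and $\hw_n(\xi)$ depend only on the subfield $K(\xi)$ of $K_\infty$.
\item[(ii)] Either $w_n(\xi)>n$, or there is $c>0$ such that $|P(\xi)|\ge cH(P)^{-n}$ for all $P$.
\item[(iii)] Either $\hw_n(\xi)>n$, or there are $c>0$ and arbitrarily large $H$ such that $|P(\xi)|\ge cH^{-n}$ whenever $H(P)\le H$.
\end{enumerate}
\end{theorem}

For $n=1$, assertion (ii) is the cubic case of a theorem of Voloch \cite{Vo88}, from which we borrow the idea of amplifying a single good approximation.

\section{Auxiliary results}

We use freely that an algebraic element $\xi$ of $K_\infty$ is separable over $K$, and that Liouville's inequality $w_n(\xi)\le d-1$ holds for all $n$ when $\xi$ has degree $d$. If $P$ is the minimal polynomial of $\alpha$ and $|\xi-\alpha|\le1$, then $|P(\xi)|\le cH(\alpha)|\xi-\alpha|$, where $c$ depends only on $\xi$ and on the degree of $P$. Hence $\hw_n^*\le\hw_n^@\le\hw_n\le w_n$.

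The first lemma is a form of Mahler's analogue \cite{Mah41} of Minkowski's second theorem. We include a proof because our norms take values outside $q^{\Z}$.

\begin{lemma}\label{Lem:basis}
For any ultrametric norm on the vector space $K_\infty^d$, the module $A^d$ has a basis $G_1,\ldots,G_d$ such that $\|\sum x_iG_i\|=\max|x_i|\,\|G_i\|$ for all $x_1,\ldots,x_d$ in $K_\infty$.
\end{lemma}

\begin{proof}
A ball contains only finitely many points of $A^d$, so some basis minimizes $\prod\|G_i\|$. Suppose that $\|\sum x_iG_i\|<\max|x_i|\,\|G_i\|$. This remains true if we keep only the indices attaining the maximum and replace each $x_i$ by its leading monomial. Let $x_j$ have the least degree among these monomials. Then $\sum (x_i/x_j)G_i$ is shorter than $G_j$ and can replace it in the basis, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Newton}
Let $\xi\in K_\infty$ and let $Q=\sum a_k(X-\xi)^k$ be a nonzero polynomial over $K_\infty$.
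\begin{enumerate}
\item[(i)] For $\rho>0$, the polynomial $Q$ has a root $\beta\in C_\infty$ with $|\xi-\beta|\le\rho$ if and only if there is $k\ge1$ with $a_k\ne0$ and $|a_0|\le|a_k|\rho^k$.
\item[(ii)] If $|a_0|<|a_1|$ and $|a_k|\le|a_1|$ for all $k$, then $Q$ has a root $\beta\in K_\infty$ with $|\xi-\beta|=|a_0/a_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is read off from the Newton polygon, and the second is Hensel's lemma.
\end{proof}

For a nonzero vector $\mathbf x$ with entries in $K$, let $h(\mathbf x)$ be the largest degree of its entries, once they have been scaled to be coprime elements of $A$.

\begin{lemma}\label{Lem:subst}
Let $1\le a\le b$ be integers and $\varphi=T^b/(T+1)^{b-a}$. The substitution $T\mapsto\varphi$ extends to a field embedding $x\mapsto x^\varphi$ of $K_\infty$ into itself, which maps $K$ into $K$. It satisfies $|x^\varphi|=|x|^a$ and $h(\mathbf x^\varphi)=b\,h(\mathbf x)$.
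\end{lemma}

\begin{proof}
Since $|\varphi|=q^a$, only the last equality needs an argument. Homogenize the coprime entries of $\mathbf x$ to binary forms of degree $h(\mathbf x)$. These forms have no common projective zero. Their values at the coprime pair $(T^b,(T+1)^{b-a})$ are therefore coprime, and the largest of their degrees is $b\,h(\mathbf x)$.
\end{proof}

\section{Proof of Theorem \ref{Th:quad}}

In this section $p$ is odd. We fix $c$ in $\F_p\setminus\{\pm1\}$ and a power $r>1$ of $p$ such that
\begin{equation}\label{squares}
(1+c)/2\quad\hbox{and}\quad(1-c)/2\quad\hbox{are squares in }\F_r .
\end{equation}
For $p\ge7$ we may take $r=p$ and $c=7/25$. For every odd $p$ we may take $c=0$ and for $r$ any power of $p^2$.

Put $\gamma_i=c+(-1)^i$, and let $s_i=T+\cdots$ be a square root of $T^2+\gamma_i$ in $K_\infty$. These elements depend only on the parity of $i$. Set
$$
B=T^2+c,\qquad \sigma=s_0s_1,\qquad \theta_i=\frac{T+s_i}{T-s_i}=1-\frac{2s_i(T+s_i)}{\gamma_i}.
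$$
Then $\sigma^2=B^2-1$ and $|\sigma|=|\theta_i|=q^2$. Moreover, $\theta_i$ is a unit of norm $1$ in the ring $A[s_i]=A\oplus As_i$.

Define integers $k_i$ by $k_0=0$ and $k_i+k_{i+1}=r^i-1$. They are even and nonnegative. Put
$$
\delta_i=s_i\sigma^{k_i},\qquad \Delta_i=\delta_i^2\in A,\qquad B_i=B^{r^i},\qquad h_i=\log|\delta_i|.
$$
We have $\delta_i\delta_{i+1}=\sigma^{r^i}$, whence
\begin{equation}\label{Delta}
\Delta_i\Delta_{i+1}=B_i^2-1,\qquad h_i=\frac{2r^i+(-1)^i(r-1)}{r+1}.
\end{equation}

\begin{lemma}\label{Lem:unit}
Write $\theta_i^{\,r-1}=x_i+y_is_i$ with $x_i,y_i$ in $A$. Then $\sigma^2$ divides $x_i-1$, and $s_{i+1}^2$ divides $y_i$.
\end{lemma}

\begin{proof}
Since $\theta_i\in1+s_iA[s_i]$, the polynomial $s_i^2$ divides $x_i-1$. The quotient of $A[s_i]$ by $s_{i+1}^2$ is isomorphic to
$$
\F_q[T,S]/(T^2+\gamma_{i+1},\,S^2-\gamma_i+\gamma_{i+1}),
$$
which is a product of finite fields. In each of them $(T/s_i)^2=(1\pm c)/2$. By \eqref{squares}, the image of $T/s_i$ is fixed by the $r$-th power map, and so is that of the unit $\theta_i$. Thus $\theta_i^{\,r-1}\equiv1$ modulo $s_{i+1}^2$. As $s_i^2$ and $s_{i+1}^2$ are coprime, the lemma follows.
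\end{proof}

Scalars are identified below with scalar matrices. The norm $\|\cdot\|$ of a vector or of a matrix is the largest absolute value of its entries, and $u\wedge v$ is the determinant of two vectors of $K_\infty^2$.

\begin{proof}[$\bullet$ Construction of a sequence of matrices]
We define matrices $W_i$ of trace zero, with entries in $A$, such that
\begin{equation}\label{Gram}
W_i^2=\Delta_i,\qquad W_iW_{i+1}+W_{i+1}W_i=2B_i .
\end{equation}
For $i=0,1$ we take
$$
W_i=\begin{pmatrix}T&\gamma_i\\ 1&-T\end{pmatrix},
$$
for which the relations are immediate. Suppose that $i\ge1$ and that $W_{i-1}$ and $W_i$ have been constructed. Put $R=r^{i-1}$ and
$$
\eps_i=\theta_i^{(r-1)R},\qquad E_i=x_i^R+Y_iW_i,\qquad Y_i=\frac{(y_is_i)^R}{\delta_i}=\frac{y_i^R\,s_i^{k_{i-1}}}{s_{i+1}^{k_i}} .
$$
The integers $k_{i-1}$ and $k_i$ are even and $k_i<R$, so Lemma \ref{Lem:unit} gives $Y_i\in A$. The matrix $E_i$ acts as $\eps_i^{\pm1}$ on the eigenline of $W_i$ for $\pm\delta_i$. In particular $\det E_i=1$. Define
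\begin{equation}\label{rec}
W_{i+1}=\frac{B_i}{\Delta_i}W_i+E_iN_i,\qquad\hbox{where}\quad N_i=W_{i-1}-\frac{B_{i-1}}{\Delta_i}W_i .
\end{equation}

By the induction hypothesis and \eqref{Delta}, the matrix $N_i$ anticommutes with $W_i$, and $N_i^2=-1/\Delta_i$. Since $N_iE_i=E_i^{-1}N_i$, the matrix $E_iN_i$ has the same two properties, and the first of them forces its trace to vanish. Hence $W_{i+1}$ has trace zero, its square is $(B_i^2-1)/\Delta_i=\Delta_{i+1}$, and the second relation in \eqref{Gram} holds.

Expanding \eqref{rec} gives
$$
W_{i+1}=x_i^RW_{i-1}+Y_i(W_iW_{i-1}-B_{i-1})+\frac{(B^r-x_iB)^R}{\Delta_i}\,W_i .
$$
Modulo $\sigma^2=B^2-1$ we have $B^r\equiv B$ and $x_i\equiv1$. The last numerator is thus divisible by $\sigma^{2R}=\Delta_{i-1}\Delta_i$, and $W_{i+1}$ has its entries in $A$.
\end{proof}

\begin{proof}[$\bullet$ The limit and its approximations]
The matrices $e_i=W_i/\delta_i$ are involutions of trace zero, and $e_ie_{i+1}+e_{i+1}e_i=2\tau_i$, where $\tau_i=(B/\sigma)^{r^i}$. Note that $|\tau_i-1|<1$ and $\tau_i^2\ne1$. The recurrence \eqref{rec} becomes
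\begin{equation}\label{rec2}
e_{i+1}=\tau_ie_i+\lambda_iE_i(e_{i-1}-\tau_{i-1}e_i),\qquad E_i=\eps_i\frac{1+e_i}2+\eps_i^{-1}\frac{1-e_i}2,
\end{equation}
where $\lambda_i=\sigma^{-(r-1)r^{i-1}}$. Since
$$
|\lambda_i|=|\eps_i|^{-1}=q^{-2(r-1)r^{i-1}},
$$
an induction shows that $\|e_i\|\le1$. Equality holds because $e_i^2=1$.

The projectors $(1\pm e_i)/2$ therefore split the unit ball of $K_\infty^2$. We may choose vectors $v_i,v_i'$ of norm $1$ with $e_iv_i=v_i$, $e_iv_i'=-v_i'$ and $v_i\wedge v_i'=1$. Any vector $u$ equals $(u\wedge v_j')v_j+(v_j\wedge u)v_j'$, so that
\begin{equation}\label{form}
u\wedge e_ju=-2\,(v_j\wedge u)(u\wedge v_j').
\end{equation}
Computing in two ways the trace of $(1+e_i)(1+e_{i+1})/4$, we find
$$
(v_i\wedge v_{i+1}')(v_{i+1}\wedge v_i')=(1+\tau_i)/2 .
$$
Both factors on the left must have absolute value $1$. So \eqref{form} gives
$$
|v_i\wedge e_jv_i|=|v_i\wedge v_j|,\qquad |v_i'\wedge e_jv_i'|=|v_i'\wedge v_j'|\qquad(j=i\pm1).
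$$
For all $u$ we have $v_i\wedge E_iu=\eps_i^{-1}\,v_i\wedge u$ and $v_i'\wedge E_iu=\eps_i\,v_i'\wedge u$. It now follows from \eqref{rec2} that
$$
|v_i\wedge v_{i+1}|=q^{-4(r-1)r^{i-1}}|v_{i-1}\wedge v_i|,\qquad |v_i'\wedge v_{i+1}'|=|v_{i-1}'\wedge v_i'| .
$$
For $i=0,1$, the vectors $v_i$ and $v_i'$ are proportional to $(T+s_i,1)$ and $(T-s_i,1)$, and $|s_0-s_1|=q^{-1}$. Hence, with $m_i=4r^i-1$,
\begin{equation}\label{wedge}
|v_i\wedge v_{i+1}|=q^{-m_i},\qquad |v_i'\wedge e_{i+1}v_i'|=|v_i'\wedge v_{i+1}'|=q^{-1}\qquad(i\ge0).
\end{equation}

Consequently $v_i$ is proportional to $(1,\alpha_i)$ for some $\alpha_i\in K_\infty$ with $|\alpha_i|<1$, and $|\alpha_i-\alpha_{i+1}|=q^{-m_i}$. Let $\eta$ be the limit of the $\alpha_i$. The polynomial
$$
P_i(X)=(1,X)\wedge W_i(1,X)\in A[X]
$$
has degree at most $2$ and vanishes at $\alpha_i$. Up to factors in $\F_p^*$, its coefficients are the entries of $W_i$. Using \eqref{form} with $u=(1,\eta)$, we get
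\begin{equation}\label{data}
H(P_i)=q^{h_i},\qquad |\eta-\alpha_i|=q^{-m_i},\qquad |P_i(\eta)|=q^{h_i-m_i}.
\end{equation}

Let $P_i\times P_{i+1}$ be the cross product of the two coefficient vectors. Its entries are coprime. Indeed, if $W_i$ and $W_{i+1}$ were linearly dependent modulo a prime of $A$, that prime would divide $\Delta_i\Delta_{i+1}-B_i^2=-1$. In particular $P_i$ is primitive.

Next, consider the linear form $\ell(e)=v_i'\wedge ev_i'$ on matrices of trace zero. Its coefficients have absolute value at most $1$, and it vanishes at $e_i$. The matrix $\ell(e_{i+1})e_i-\ell(e_i)e_{i+1}$ has norm $q^{-1}$ by \eqref{wedge}. Its entries are combinations of the $2\times2$ minors of the pair $(e_i,e_{i+1})$ with coefficients of absolute value at most $1$, so one of these minors has absolute value at least $q^{-1}$. Therefore
\begin{equation}\label{plane}
h(P_i\times P_{i+1})\ge h_i+h_{i+1}-1 .
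\end{equation}
This completes the estimates that we need.
\end{proof}

\begin{proof}[$\bullet$ Proof that $\eta$ is algebraic]
Let $F$ be the ring endomorphism of $M_2(K_\infty)$ which raises every entry to the power $r^2$. The coefficients $\tau_{i+2},\lambda_{i+2},\eps_{i+2}$ are the $r^2$-th powers of $\tau_i,\lambda_i,\eps_i$. Thus the sequences $(F(e_i))_{i\ge0}$ and $(e_{i+2})_{i\ge0}$ satisfy one and the same recurrence of the form \eqref{rec2}, and this recurrence is compatible with conjugation.

For $i=0,1$, the matrices $s_iF(e_i)$ and $s_ie_{i+2}$ have their entries in $K$. The pairs $(s_0F(e_0),s_1F(e_1))$ and $(s_0e_2,s_1e_3)$ both satisfy the relations
$$
U^2=s_0^2,\qquad V^2=s_1^2,\qquad UV+VU=2\sigma\tau_2 .
$$
As $\tau_2^2\ne1$, these relations define a quaternion algebra over $K$, which each pair identifies with $M_2(K)$. By the Skolem--Noether theorem, the two pairs are conjugate under some $M$ in $\mathrm{GL}_2(K)$. It follows that
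$$
e_{i+2}=M\,F(e_i)\,M^{-1}\qquad(i\ge0).
$$
So $(1,\alpha_{i+2})$ is proportional to $M(1,\alpha_i^{r^2})$. In the limit, $\eta$ is a root of the nonzero polynomial $(1,X)\wedge M(1,X^{r^2})$, whose degree is at most $r^2+1$.
\end{proof}

\begin{proof}[$\bullet$ Computation of the exponents]
Given $w$ as in the theorem, choose integers $1\le a\le b$ with $a/b=(rw+1)/(2r+2)$. With the notation of Lemma \ref{Lem:subst}, put $\xi=\eta^\varphi$. This series is algebraic of degree at most $r^2+1$, and $|\xi|<1$. The polynomial $Q_i=(T+1)^{(b-a)h_i}P_i^\varphi$ is primitive and vanishes at $\alpha_i^\varphi$. By \eqref{data},
$$
H_i:=H(Q_i)=q^{bh_i},\qquad |Q_i(\xi)|=H_i\,|\xi-\alpha_i^\varphi|=q^{bh_i-am_i}.
$$
By \eqref{Delta},
$$
\lim_{i\to\infty}\frac{am_i-bh_i}{bh_{i+1}}=\frac{2(r+1)a/b-1}{r}=w,
$$
so that $|Q_i(\xi)|=H_{i+1}^{-w+o(1)}$. Using the approximant $\alpha_i^\varphi$ for $H_i\le H<H_{i+1}$, we obtain $\hw_2(\xi)\ge\hw_2^*(\xi)\ge w$.

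Suppose that $\hw_2(\xi)>w$. For large $i$, there is then $P$ in $A[X]$ of degree at most $2$ with
$$
H(P)<q^{-b}H_{i+1},\qquad 0<|P(\xi)|<|Q_i(\xi)| .
$$
As $Q_i$ is primitive, $P$ is not proportional to it. The determinant of the coefficients of $P,Q_i,Q_{i+1}$ lies in $A$. Expanding the three polynomials in powers of $X-\xi$, we see that its absolute value is at most $H_{i+1}^2|Q_i(\xi)|$, which is less than $1$ because $w>2$. So it vanishes, and $Q_i\times P$ is a nonzero multiple of $Q_i\times Q_{i+1}$. Lemma \ref{Lem:subst} and \eqref{plane} give
$$
b(h_i+h_{i+1}-1)\le h(Q_i\times P)\le bh_i+\log H(P),
$$
contrary to the bound on $H(P)$. Hence $\hw_2(\xi)=\hw_2^*(\xi)=w$.
\end{proof}

\section{Proofs of Theorems \ref{Th:Rolle}, \ref{Th:star}, \ref{Th:alln}, and \ref{Th:dich}}

\begin{proof}[Proof of Theorem \ref{Th:Rolle}]
Let $P=a_dX^d+\cdots+a_0$ be the minimal polynomial of $\alpha$, and let $\alpha_1,\ldots,\alpha_d$ be its roots, listed with multiplicity. Put $H=H(P)$ and $\rho=|\xi-\alpha|$. The minimal polynomial of $\alpha$ over $K_\infty$ has degree at least $2$, and all its roots are at distance $\rho$ from $\xi$. So at least two terms of the list are at distance $\rho$ from $\xi$.

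For a polynomial $Q=\sum_{k<d}c_k(X-\xi)^k$ over $C_\infty$, set
$$
\|Q\|=H^{-1}\max\{|c_0|/\rho,\,|c_1|,\ldots,|c_{d-1}|\}.
$$
Since $|\xi|\le1$ and $\rho<1$, this equals $H^{-1}\max\{|Q(\xi)|/\rho,\,H(Q)\}$. Each quotient $P/(X-\alpha_l)$ has height at most $H$. It can be written $(X-\alpha')S$ with $|\xi-\alpha'|=\rho$ and $H(S)\le H$, so its value at $\xi$ is at most $\rho H$. Hence
\begin{equation}\label{quot}
\|P/(X-\alpha_l)\|\le1\qquad(1\le l\le d).
\end{equation}

Let $G_1,\ldots,G_d$ be a basis of the module of polynomials in $A[X]$ of degree less than $d$, as given by Lemma \ref{Lem:basis}. We claim that $\|G_i\|\le1$ for all $i$.

Fix $i$, and let $y$ be the $i$-th coordinate form in this basis, extended linearly to polynomials over $C_\infty$. The inequality $|y(Q)|\le\|Q\|/\|G_i\|$ holds over $K_\infty$. In particular it holds for the powers of $X-\xi$, and therefore it holds over $C_\infty$. Now
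$$
\frac{P(X)}{X-\alpha}=\sum_{k=0}^{d-1}\omega_kX^k,\qquad \omega_k=a_d\alpha^{d-1-k}+\cdots+a_{k+1}.
$$
The $\omega_k$ are linearly independent over $K$. They are integral over $A$, by Gauss's lemma at the finite places of $K(\alpha)$. The $y(X^k)$ lie in $A$ and are not all zero, so $y(P/(X-\alpha))$ is nonzero and integral over $A$. Its norm
$$
\prod_{l=1}^d y\bigl(P/(X-\alpha_l)\bigr)
$$
is a nonzero element of $A$. Some factor of this product has absolute value at least $1$, and the claim follows from \eqref{quot}.

Choose $\pi$ in $K_\infty$ with $\rho/q<|\pi|\le\rho$. Expand $T^{\log H}(X-\xi-\pi)$ in the basis $G_1,\ldots,G_d$, and replace each coordinate by its polynomial part. By the claim, this gives $Q=\sum_{k<d}c_k(X-\xi)^k$ in $A[X]$ with
$$
\|Q-T^{\log H}(X-\xi-\pi)\|\le q^{-1}.
$$
Thus $|c_0|=H|\pi|$, $|c_1|=H$, and $|c_k|<H$ for $k\ge2$. By Lemma \ref{Lem:Newton}(ii), the polynomial $Q$ has a root $\beta$ in $K_\infty$ with $|\xi-\beta|=|\pi|$. Its degree is at most $d-1$, and $H(\beta)\le H(Q)=H$.
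\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:star}]
We have $0\le\hw_n^*(\xi)\le\hw_n^@(\xi)$. Translation by a fixed element of $A$ changes the heights of elements of degree at most $n$ by bounded factors, so it leaves both exponents unchanged. To compare them we may thus assume that $|\xi|\le1$. If $w>0$ and $H\ge1$, Theorem \ref{Th:Rolle} turns any solution outside $K_\infty$ of the system defining $\hw_n^@$ into a solution in $K_\infty$. Hence $\hw_n^*(\xi)=\hw_n^@(\xi)$.

We turn to the second equality. Suppose first that $\xi$ is algebraic of degree $d\le n$. By separability, $\xi^p$ also has degree $d$, so it is enough to show that $\hw_n^*(\xi)=d-1$. The upper bound is Liouville's, and it settles the case $d=1$. For $d\ge2$, recall from \cite[Theorem 2.3]{BB} that
$$
\hw_m^@(\xi)\ge \frac{w_m(\xi)}{w_m(\xi)-m+1}
$$
when $\xi$ is not algebraic of degree at most $m$. For $m=d-1$ we have $w_m(\xi)=m$, and the lower bound follows.

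Now let $\xi$ be any other series. If $\beta$ has degree at most $n$, then so has $\beta^p$, and $H(\beta^p)\le H(\beta)^p$. This gives $\hw_n^*(\xi^p)\ge\hw_n^*(\xi)$.

Conversely, let $\alpha$ be algebraic of degree at most $n$, with minimal polynomial $P$, and put $\rho=|\xi^p-\alpha|$. There are $P_0,\ldots,P_{p-1}$ in $A[X]$, of degree at most $n$, such that
$$
P(X^p)=\sum_{j=0}^{p-1}T^jP_j(X)^p,\qquad H(P_j)^p\le H(P).
$$
Write $P=\sum a_k(X-\xi^p)^k$ and $P_j=\sum a_{j,k}(X-\xi)^k$. Then $a_k=\sum_jT^ja_{j,k}^p$. The nonzero terms of this sum have distinct valuations modulo $p$, so $|a_k|=\max_jq^j|a_{j,k}|^p$.

By Lemma \ref{Lem:Newton}(i), there is $k\ge1$ with $a_k\ne0$ and $|a_0|\le|a_k|\rho^k$. If $j$ attains the maximum for this $k$, then $a_{j,k}\neq0$ and $|a_{j,0}|\le|a_{j,k}|\rho^{k/p}$. The same lemma yields a root $\beta\in C_\infty$ of $P_j$ with
$$
|\xi-\beta|^p\le|\xi^p-\alpha|,\qquad H(\beta)^p\le H(\alpha),
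$$
and $\beta\ne\xi$ by our assumption on $\xi$. Applying this to the approximants of $\xi^p$ for the bound $H^p$, we get $\hw_n^@(\xi)\ge\hw_n^*(\xi^p)$. The first equality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:alln}]
Assume first that $p$ is odd and $n=2k$. Take the series $\eta$ of Section 4, with $c=0$ and with $r\ge k^2$ a power of $p^2$. Put $H_i=H(P_i)$. By \eqref{Delta} and \eqref{data},
$$
|P_i(\eta)|=H_i^{-(2r+1)+o(1)}=H_{i+1}^{-(2+1/r)+o(1)}.
$$
Using $P_i$ for $H_i\le H<H_i^k$ and $P_i^k$ for $H_i^k\le H<H_{i+1}$, we get
$$
\hw_n(\eta)\ge\min\{(2r+1)/k,\ n+k/r\}>n .
$$

In each remaining case there are coprime integers $d_0,d_1\le n$, both prime to $p$, with $d_0+d_1\ge n+2$. For $p=2$, take the two largest odd integers not exceeding $n$. For $p$ and $n$ odd, take $(n-1,n-2)$ if $p$ divides $n$, take $(n,n-2)$ if $p$ divides $n-1$, and take $(n,n-1)$ otherwise. Extend the sequence $(d_i)$ with period $2$.

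Let $r>1$ be a power of $p$ congruent to $1$ modulo $d_0d_1$. Choose integers $b_0,b_1$ with $b_1d_0-b_0d_1=1$, and put
$$
g=\frac1{(r+1)d_0d_1},\qquad a=\frac{b_0}{d_0}+g,\qquad b_i=d_i\bigl(a-(-r)^ig\bigr).
$$
The last formula agrees with the choice of $b_0$ and $b_1$. All the $b_i$ are integers, since $b_{i+2}-b_i=-(-r)^i(r-1)/d_{i+1}$.

Let $z=1+T^{-1}$ and $\xi=z^a$, which makes sense because $a$ is a $p$-adic integer. Clearing the denominator of $X^{d_i}-z^{b_i}$ gives a polynomial $P_i$ in $A[X]$. As $d_ig$ is a $p$-adic unit, we have $|z^{d_ia-b_i}-1|=q^{-r^i}$. Hence
$$
H(P_i)=q^{h_i},\qquad |P_i(\xi)|=q^{h_i-r^i},\qquad\hbox{where now}\quad h_i=|b_i|=d_igr^i+O(1).
$$
In particular $r^i=d_{i+1}h_i+d_ih_{i+1}+O(1)$. By Liouville's inequality, the algebraic series $\xi$ has degree at least $r+1>n$.

Let $s$ be an integer with $h_i\le s<h_{i+1}$. The box principle gives a nonzero $S$ in $A[X]$, of degree at most $n-d_i$ and height at most $q^{s-h_i}$, with $|S(\xi)|\le q^{-(n-d_i)(s-h_i)}$. The product $P_iS$ has degree at most $n$ and height at most $q^s$. It does not vanish at $\xi$, and
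\begin{align*}
-\log|P_i(\xi)S(\xi)|-ns&\ge r^i-(n+1-d_i)h_i-d_ih_{i+1}\\
&=(d_0+d_1-n-1)h_i+O(1).
\end{align*}
Since $h_{i+1}/h_i$ is bounded, the last quantity exceeds a fixed positive multiple of $s$ when $s$ is large. Thus $\hw_n(\xi)>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:dich}]
Let $L=K(\xi)$, let $L_0$ be the kernel of the trace from $L$ to $K$, and let $f$ be the minimal polynomial of $\xi$. By Euler's formulas, $\xi^j/f'(\xi)$ lies in $L_0$ for $0\le j\le n$. Comparing dimensions, we see that
$$
P\mapsto x_P=P(\xi)/f'(\xi)
$$
is a bijection from the polynomials over $K$ of degree at most $n$ onto $L_0$. The point is that $L_0$ is stable under $x\mapsto x^p$.

Normalize the absolute values of $K$ so that the product formula holds. For a place $v$ of $K$ and a nonzero $x$ in $L_0$, let $\|x\|_v$ be the largest $v$-adic absolute value of a conjugate of $x$. Put
$$
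\cH(x)=\prod_v\|x\|_v,\qquad D(x)=|x|\prod_{v\ne\infty}\|x\|_v .
$$
Both quantities are unchanged when $x$ is multiplied by an element of $K^*$. Both are raised to the power $p$ when $x$ is.

By Lagrange interpolation at the conjugates of $\xi$, the norm $\|x_P\|_v$ is equivalent to the largest $v$-adic absolute value of a coefficient of $P$, and it is equal to it for all but finitely many $v$. So, for primitive $P$ in $A[X]$, the ratios $H(P)/\cH(x_P)$ and $|P(\xi)|/D(x_P)$ lie between two positive constants depending only on $\xi$.

For large real $s$, define
$$
\psi(s)=\max\{-\log D(x):\ x\in L_0\setminus\{0\},\ \log\cH(x)\le s\}.
$$
Then $w_n(\xi)$ and $\hw_n(\xi)$ are the upper and the lower limit of $\psi(s)/s$. The function $\psi$ depends only on $L$, which proves (i). It satisfies
\begin{equation}\label{psi}
\psi(ps)\ge p\,\psi(s).
\end{equation}

If $\psi(s)>ns$ for a single $s>0$, then \eqref{psi} gives $w_n(\xi)>n$. Otherwise the second alternative of (ii) holds.

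Finally, suppose that $\psi(s)\ge ns+1$ throughout an interval $[s_0,ps_0]$ with $s_0>0$. Then $\psi(s)/s\ge n+1/(ps_0)$ on this interval, and hence for all $s\ge s_0$ by \eqref{psi}. In this case $\hw_n(\xi)>n$. If there is no such interval, then $\psi(s)<ns+1$ for arbitrarily large $s$, and the second alternative of (iii) holds.
\end{proof}

\section{Further problems}

Theorem \ref{Th:quad} gives part of the spectrum of $\hw_2$ on algebraic series. We do not know the whole of it, and our construction does not work in characteristic $2$.

\begin{problem}
Find the supremum of $\hw_2(\xi)$ over the algebraic series $\xi$ in $K_\infty$. Does it depend on $p$? Does Theorem \ref{Th:alln} hold for the four excluded pairs?
\end{problem}

For $n\ge3$, the proof of Theorem \ref{Th:alln} relies on reducible polynomials, and it does not give $\hw_n^*(\xi)>n$.

\begin{problem}
For which $n\ge3$ is there an algebraic series $\xi$ with $\hw_n^*(\xi)>n$? Can an algebraic series of degree $n+2$ satisfy $\hw_n(\xi)>n$?
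\end{problem}

We have not been able to prove or to disprove the analogue in $K_\infty$ of Wirsing's conjecture, according to which $w_n^*(\xi)\ge n$ unless $\xi$ is algebraic of degree at most $n$. By \cite[Theorem 2.3]{BB}, it holds whenever $\hw_n(\xi)=n$. A positive answer to \cite[Problem 6.4]{BB} would thus have settled it for algebraic series, and Theorem \ref{Th:alln} closes that route.

\begin{problem}
Does $w_n^*(\xi)\ge n$ hold for every algebraic series $\xi$ in $K_\infty$ of degree greater than $n$?
\end{problem}

\end{document}
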